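\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newcommand{\mb}{\mathbb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Components of random lemniscates]{On the number of components of random lemniscates: arbitrary root distributions and the Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the connected components of $\{|P_n|<1\}$, where $P_n$ is monic and its $n$ roots are i.i.d.\ with an arbitrary compactly supported law $\mu$. Let $U$ be the logarithmic potential of $\mu$. If $\mu(U=0)=0$, the count divided by $n$ tends to $\mu(U>0)$ almost surely. Otherwise, under a second moment condition that cannot be dropped, it has a non-degenerate limit law with mean $\mu(U>0)+\frac12\mu(U=0)$. For regular $\mu$ we obtain finer asymptotics and the fluctuations; every growth exponent in $(0,1]$ occurs. For the characteristic polynomial of a Ginibre matrix the count has mean $\sqrt{n/2\pi}+O(\log n)$ and satisfies a central limit theorem. This answers two questions of Ghosh, Ramachandran and Shekhar. The main tool is a deterministic inequality, valid for all polynomials, which controls the number of roots in a component by the distances from one of these roots to all the others.
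\end{abstract}

\maketitle

\section{Introduction}
For a monic polynomial $Q(z)=\prod_{i=1}^n(z-z_i)$, write $\Lambda(Q)=\{z\in\mb C:|Q(z)|<1\}$, and let $C(\Lambda(Q))$ be the number of connected components of this set. Each component contains a root. So if $M_j$ is the number of roots, with multiplicity, in the component of $z_j$, then
\begin{equation}\label{sum}
C(\Lambda(Q))=\sum_{j=1}^n\frac1{M_j}.
\end{equation}
We show that $M_j$ can nearly be read off from the numbers $|z_j-z_i|$, with no knowledge of the directions of the roots or of the critical points. This lets us count the components of a random lemniscate whatever the law of its roots.

\subsection{Motivation and Previous Results}
Erd\H{o}s, Herzog and Piranian \cite{EHP} asked how many components $\Lambda(Q)$ can have when the roots are confined to a given compact set; see \cite{GR} for progress on this extremal problem. For random coefficients, the typical number was studied by Lundberg and Ramachandran \cite{LR} for Kac polynomials, and by Lerario and Lundberg \cite{LL} and Kabluchko and Wigman \cite{KW} for rational functions.

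Lemniscates with i.i.d.\ roots were studied by Krishnapur, Lundberg and Ramachandran \cite{KLR}. They related the inradius to the negative set of the potential, and found a Gaussian limit for $\log|P_n|$ when the roots are uniform on $\mb S^1$. Ghosh \cite{Gh} counted components in two critical cases. The mean is of order $\sqrt n$ for uniform roots in $\mb D$, and is asymptotic to $n/2$ for uniform roots on $\mb S^1$. Ghosh, Ramachandran and Shekhar \cite{GRS} then found the constant for the disk: the mean is asymptotic to $\sqrt{(\zeta(2)-1)n/\pi}$. The disk proofs use the pairing of roots with critical points \cite{KS} or the Kac--Rice formula, and require a density. The circle proof uses exact identities special to the circle. In the remarks after their Theorem 1.2, the authors of \cite{GRS} ask what happens for more general root distributions, and how many components there are for the Ginibre ensemble. We answer both questions.

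\subsection{Main Results}\

\textbf{Setting and notations:} Let $\mu$ be a compactly supported probability measure on $\mb C$, and let $X_1,X_2,\dots$ be i.i.d.\ with law $\mu$. Put
\[
P_n(z)=\prod_{i=1}^n(z-X_i),\qquad \Lambda_n=\Lambda(P_n),\qquad U(z)=\int\log|z-w|\,d\mu(w),\qquad Z=\{U=0\}.
\]
Let $\mathcal W$ be the centered Gaussian process on $L^2(\mu)$ with covariance $\Cov(f(X_1),g(X_1))$. Whenever $\log|x-\cdot|\in L^2(\mu)$, put
\[
G(x)=\mathcal W(\log|x-\cdot|),\qquad \sigma^2(x)=\Var\log|x-X_1|.
\]
We use a jointly measurable version of $G$. The standard normal distribution function is $\Phi$, and $\Rightarrow$ denotes convergence in law. Implied constants may depend on $\mu$ but not on $n$.

For a root $z_j$ of a monic polynomial, let $r_j>0$ be the unique solution of $\prod_i\max\{r_j,|z_j-z_i|\}=1$, and let $m_j$ be the number of roots in the open disk $B(z_j,r_j)$.

\begin{thm}\label{main}
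Let $\mu$ be any compactly supported probability measure.

\textup{(a)} Almost surely,
\[
\mu(U>0)\le\liminf_{n\to\infty}\frac{C(\Lambda_n)}n\le\limsup_{n\to\infty}\frac{C(\Lambda_n)}n\le\mu(U\ge0).
\]

\textup{(b)} Suppose that $\log|x-\cdot|\in L^2(\mu)$ for $\mu$-almost every $x\in Z$. Then
\[
\frac{C(\Lambda_n)}n\Rightarrow\xi:=\mu(U>0)+\mu\{x\in Z:G(x)>0\},\qquad
\frac{\E[C(\Lambda_n)]}n\to\mu(U>0)+\frac12\mu(Z).
\]
The variable $\xi$ is constant if and only if $\mu(Z)=0$.

\textup{(c)} With no assumption, $\E\big|C(\Lambda_n)-\sum_j1/m_j\big|=o(n)$. Hence $\E[C(\Lambda_n)]=n\,\E[1/m_1]+o(n)$.

\textup{(d)} The hypothesis in \textup{(b)} cannot be omitted: there is a $\mu$ with $U=0$ on $\supp\mu$ for which $C(\Lambda_n)/n\to1$ in probability.
\end{thm}

Call $\mu$ \emph{regular} if $\mu(B(x,r))\le Ar^\alpha$ for some $A,\alpha>0$ and all $x$ and $r$. This includes bounded densities on domains and on smooth curves, and the usual fractal measures. For regular $\mu$ we can see below the scale $n$.

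\begin{thm}\label{mean}
If $\mu$ is regular and $n\ge2$, then
\[
\E[C(\Lambda_n)]=n\int\Phi\Big(\frac{\sqrt n\,U(x)}{\sigma(x)}\Big)d\mu(x)+O(\mathcal E_n),\qquad
\mathcal E_n:=(\log n)^2\int\frac{d\mu}{|U|+n^{-1/2}} .
\]
\end{thm}

The error is always $O(\sqrt n\log^2n)$. It is $O(\log^3n)$ if $\mu(|U|\le s)=O(s)$.

\begin{thm}\label{fluct}
Let $\mu$ be regular with $\mu(Z)=0$. Suppose that, for some $0<\theta<2$, the restrictions of $s^{-\theta}\mu$ to $\{0<U\le s\}$ and to $\{-s\le U<0\}$ converge weakly as $s\downarrow0$ to finite measures $\nu_+$ and $\nu_-$. Let $B_n=\#\{j\le n:U(X_j)>0\}$. Then
\[
\left(\frac{B_n-n\mu(U>0)}{\sqrt n},\ \frac{C(\Lambda_n)-B_n}{n^{1-\theta/2}}\right)\Rightarrow\big(\mathcal W(\one_{U>0}),\ \Xi\big),\qquad
\Xi:=\int G_+^\theta\,d\nu_--\int G_-^\theta\,d\nu_+,
\]
where $G_\pm=\max\{\pm G,0\}$. The mean of the second coordinate tends to $\E\,\Xi$.
\end{thm}

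In the next theorem the roots are strongly dependent.

\begin{thm}\label{gin}
Let $A_n$ be an $n\times n$ matrix with independent centered entries satisfying $\E|a_{ij}|^2=1/n$, and let $\Lambda_n=\{z:|\det(z-A_n)|<1\}$. Then $\E[C(\Lambda_n)]=O(\sqrt{n\log n})$. If $A_n$ is a complex Ginibre matrix, then
\[
\E[C(\Lambda_n)]=\sqrt{\frac n{2\pi}}+O(\log n),\qquad
\frac{C(\Lambda_n)-\sqrt{n/2\pi}}{(n/4\pi)^{1/4}}\Rightarrow N(0,1).
\]
\end{thm}

These results rest on the following deterministic statement. It assumes nothing about the location, separation or multiplicity of the roots.

\begin{thm}\label{det}
Let $Q$ be monic of degree $n\ge2$ and fix a root $z_j$. Let $0=d_1\le d_2\le\dots\le d_n$ be the distances from $z_j$ to the $n$ roots. For $1\le k\le n-1$ put
\[
S_{j,k}=\sum_{i=1}^n\log\max\{d_i,d_{k+1}\}.
\]
\textup{(i)} If $M_j\le k$, then $S_{j,k}\ge-k\log16$.

\textup{(ii)} If $M_j>k$, then $S_{j,k}\le k\log(16n)$.
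\end{thm}

\subsection{Remarks}
\begin{description}
\item[Equilibrium measures] The equilibrium measure of a continuum of capacity one is regular, by Beurling's estimate, and its potential vanishes on the continuum. So $\E[C(\Lambda_n)]=n/2+O(\sqrt n\log^2n)$ for all such measures. There is no law of large numbers, even for $\mb S^1$. In that case $G$ has covariance $\sum_{k\geq1}\cos(k(s-t))/(2k^2)$, so $\xi$ is the fraction of time that a Brownian bridge spends above its own average.
\item[The generic case] Suppose that $\mu$ has a bounded density $f$ which is continuous near $Z$, and that $\nabla U\neq0$ on $Z$. By the coarea formula, Theorem \ref{fluct} applies with $\theta=1$ and $\nu_+=\nu_-=f\,ds/|\nabla U|$ on $Z$. Then $\Xi$ is linear in $G$, so $C(\Lambda_n)$ obeys a central limit theorem at scale $\sqrt n$. For uniform roots in $r\mb D$ with $1<r<\sqrt e$, the variable $U(X_1)$ is uniform on $[\log r-\frac12,\log r]$. Hence the constant $C_r$ in \cite[Table 1]{Gh} equals $2\log r$.
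\item[The critical edge] For the density proportional to $(1-|z|)^{\theta-1}$ on $\mb D$, we have $U(z)\sim-(1-|z|)$ as $|z|\uparrow1$. So the mean is asymptotic to $c_\theta n^{1-\theta/2}$, with $c_\theta>0$, for every $0<\theta<2$. For $\theta=1$ we get $c_1=\sigma(1)\sqrt{2/\pi}$, which is the constant of \cite{GRS}.
\item[Critical values] The number of critical points with $|P_n|\ge1$ is $C(\Lambda_n)-1$, by \cite[Lemma 2.8]{Gh}. Apply Theorem \ref{main}(a) to the dilates of $\mu$. It follows that the empirical law of $\frac1n\log|P_n(\beta)|$, over the critical points $\beta$, converges almost surely to the law of $U(X_1)$. This is the analogue for critical values of Kabluchko's theorem on critical points \cite{Kab}.
\end{description}

\begin{table}[ht]
\centering
\begin{tabular}{||l|c||}
\hline
\textbf{Roots} & $\E[C(\Lambda_n)]$\\ \hline
uniform in $r\mb D$, $1<r<\sqrt e$ & $2n\log r$\\ \hline
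equilibrium measure of a continuum of capacity one & $n/2$\\ \hline
the Cantor measure of Theorem \ref{main}(d) & $n$\\ \hline
density proportional to $(1-|z|)^{\theta-1}$ on $\mb D$, $0<\theta<2$ & $c_\theta n^{1-\theta/2}$\\ \hline
Ginibre eigenvalues & $\sqrt{n/2\pi}$\\ \hline
\end{tabular}
\caption{Leading term of the expected number of components.}
\end{table}

\subsection{Heuristics and ideas of proof}
By Jensen's formula, $S_{j,k}$ is the mean of $\log|Q|$ on the circle about $z_j$ of radius $d_{k+1}$. If $|Q|$ were constant on such circles, we would have $M_j=m_j$. Of course $\log|Q|$ may oscillate by an amount of order $n$ on one circle. The point of Theorem \ref{det} is that the loss is nevertheless governed by the number of roots in the component, rather than by $n$.

Part (i) holds because $Q$ is a Blaschke product of degree $M_j$ in the conformal coordinate of the component, so Koebe's theorems can be applied to one factor at a time. For $M_j=1$ this is the use of Koebe's theorem in Smale's mean value inequality \cite{Sm}. Part (ii) is a Chebyshev estimate. Its case $k=1$ is a form of the criterion for isolated components in \cite{Gh,GR}.

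It follows that $1/M_j$ is usually close to the indicator of $|Q'(z_j)|\ge1$. Given $X_j$, the quantity $\log|P_n'(X_j)|$ is a sum of i.i.d.\ real variables with mean $U(X_j)$, as was exploited in \cite{Gh}. The classical limit theorems then finish the work.

\section{Preliminary Lemmas}
We begin with four classical results. See \cite[Ch.~2]{Du}, \cite[Ch.~5]{Ra}, \cite[Ch.~V]{Pe} and \cite[\S5.4]{Se}, respectively.

\begin{thm}[Koebe]\label{koebe}
If $\psi$ is univalent in $\mb D$, then
\[
|\psi'(0)|\le4\dist(\psi(0),\partial\psi(\mb D)),\qquad
|\psi(\zeta)-\psi(0)|\le\frac{|\psi'(0)|\,|\zeta|}{(1-|\zeta|)^2}.
\]
\end{thm}

\begin{thm}\label{cheb}
If $\gamma$ is a continuum and $T$ is monic of degree $k$, then $\max_\gamma|T|\ge(\diam\gamma/4)^k$.
\end{thm}

\begin{thm}[Non-uniform Berry--Esseen bound]\label{BE}
Let $Y_i$ be i.i.d.\ and centered, with variance $\sigma^2>0$ and $\E|Y_1|^3<\infty$. If $F_m$ is the distribution function of $(Y_1+\dots+Y_m)/(\sigma\sqrt m)$, then, with an absolute constant $c$,
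\[
|F_m(u)-\Phi(u)|\le\frac{c\,\E|Y_1|^3}{\sigma^3\sqrt m\,(1+|u|)^3}.
\]
\end{thm}

\begin{thm}[Hoeffding]\label{hoef}
If $h\in L^1(\mu\otimes\mu)$, then $n^{-2}\sum_{i\ne j\le n}h(X_i,X_j)\to\iint h\,d\mu\,d\mu$ almost surely.
\end{thm}

For $\rho>0$ put $U_\rho(x)=\int\log\max\{|x-y|,\rho\}\,d\mu(y)$. Let $U_{n,\rho}$ be the same integral against the empirical measure of $X_1,\dots,X_n$. The second assertion of the next lemma is a soft version of a principle from \cite{KLR}.

\begin{Lemma}\label{neg}
Almost surely, $U_{n,\rho}\to U_\rho$ locally uniformly for every rational $\rho>0$, and every compact subset of $\{U<0\}$ lies in $\Lambda_n$ for all large $n$.
\end{Lemma}
\begin{proof}
The functions $U_{n,\rho}$ and $U_\rho$ are $1/\rho$-Lipschitz. So the strong law on a countable dense set gives the first assertion. As $\rho\downarrow0$, the continuous functions $U_\rho$ decrease to $U$. By compactness, one of them is negative on the given compact set. Now use $\frac1n\log|P_n|\le U_{n,\rho}$.
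\end{proof}

If $x\in\supp\mu$ is not an atom, then
\begin{equation}\label{unb}
\log|x-X_1|\ \text{ is almost surely finite, is bounded above, and is not essentially bounded below.}
\end{equation}
In particular $\sigma(x)>0$ whenever it is defined. Note also that $U=-\infty$ at atoms.

\begin{Lemma}\label{reg}
Let $\mu$ be regular. Every moment of $\log|x-X_1|$ is bounded uniformly over $x\in\supp\mu$. The map $x\mapsto\log|x-\cdot|$ is continuous from $\supp\mu$ to $L^2(\mu)$, and $\sigma$ is bounded below on $\supp\mu$ by a positive constant.
\end{Lemma}
\begin{proof}
The first claim follows from $\PP(\log|x-X_1|<-s)\le Ae^{-\alpha s}$ and the compactness of the support. The uniform third moment bound upgrades pointwise continuity to continuity in $L^2$. Thus $\sigma$ is continuous, and it is positive by \eqref{unb}.
\end{proof}

\begin{Lemma}\label{small}
Let $\mu$ be regular, $x\in\supp\mu$ and $n\ge2$. Put $L=\sum_{i=2}^n\log|x-X_i|$ and $w=\sqrt n+n|U(x)|$. Then, uniformly in $x$ and in $K\ge1$,
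\[
\PP(L\ge0)=\Phi\Big(\frac{\sqrt n\,U(x)}{\sigma(x)}\Big)+O\Big(\frac1w\Big),\qquad
\E\min\Big\{1,\frac K{|L|}\Big\}=O\Big(\frac{K\log n}w\Big).
\]
\end{Lemma}
\begin{proof}
Let $v=\sqrt{n-1}\,U(x)/\sigma(x)$. By Lemma \ref{reg}, $w\asymp\sqrt n(1+|v|)$ and $w=O(n)$. Theorem \ref{BE} gives $\PP(L\ge0)=\Phi(v)+O(1/w)$. Replacing $n-1$ by $n$ in $v$ changes $\Phi(v)$ by $O(1/n)$. This proves the first estimate.

We claim that $\PP(|L|\le y)=O(y/w)$ for $y\ge1$. The event says that the normalized sum lies within $h=y/(\sigma(x)\sqrt{n-1})$ of $-v$. If $h\ge(1+|v|)/2$, the claim is trivial. Otherwise $1+|u|\ge(1+|v|)/2$ for all $u$ in this interval. Its Gaussian measure is then $O(h/(1+|v|))$, and the error in Theorem \ref{BE} is $O(1/w)$. This proves the claim. Finally,
\[
\E\min\{1,K/|L|\}\le\frac1n+\int_{1/n}^1\PP(|L|\le K/s)\,ds=O(K\log n/w).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{det}}

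\begin{proof}[\textbf{Proof of Theorem \ref{det}}]
Let $\Omega$ be the component containing $z_j$, and put $r=d_{k+1}$.

\textbf{(Lower bound)} Assume $M_j\le k$. The closed disk of radius $r$ about $z_j$ contains at least $k+1$ roots, so one of them lies outside $\Omega$. Hence $0<\dist(z_j,\partial\Omega)\le r$.

By the maximum principle $\Omega$ is simply connected. Let $\psi:\mb D\to\Omega$ be a conformal map with $\psi(0)=z_j$. Theorem \ref{koebe} gives $|\psi'(0)|\le4r$. The map $Q\circ\psi:\mb D\to\mb D$ is proper, so it is a finite Blaschke product. Its zeros are the points $\zeta_i=\psi^{-1}(z_i)$ with $z_i\in\Omega$. Let $R(z)=\prod_{z_i\notin\Omega}(z-z_i)$. Then
\[
|R(\psi(\zeta))|=\prod_{z_i\in\Omega}\frac{|\zeta-\zeta_i|}{|1-\bar\zeta_i\zeta|\,|\psi(\zeta)-z_i|}.
\]
Letting $\zeta\to0$, we obtain
\[
|R(z_j)|=\prod_{z_i\in\Omega}\frac1{q_i},\qquad
q_i=\begin{cases}|z_i-z_j|/|\zeta_i|&\text{if }z_i\ne z_j,\\ |\psi'(0)|&\text{if }z_i=z_j.\end{cases}
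\]
If $|\zeta_i|\le\frac12$, Theorem \ref{koebe} gives $q_i\le4|\psi'(0)|\le16r$. If $|\zeta_i|>\frac12$, then $q_i\le2|z_i-z_j|$. In both cases $q_i\le16\max\{r,|z_i-z_j|\}$. Therefore
\[
e^{S_{j,k}}=\prod_{i=1}^n\max\{r,|z_i-z_j|\}\ge|R(z_j)|\prod_{z_i\in\Omega}\max\{r,|z_i-z_j|\}\ge16^{-M_j}\ge16^{-k}.
\]

\textbf{(Upper bound)} Assume $M_j>k$. If $r=0$, then $S_{j,k}=-\infty$, so let $r>0$. The open disk $B(z_j,r)$ contains at most $k$ roots, so $\Omega$ is not contained in it. Hence $\Omega$ contains an arc $\gamma$ which lies in the closed disk of radius $r/n$ about $z_j$ and joins its center to its boundary.

Write $Q=T\widetilde R$, where $T$ is the monic polynomial formed by the $k$ roots at distances $d_1,\dots,d_k$. On $\gamma$ we have
\[
|\widetilde R|\ge\Big(1-\frac1n\Big)^{n-k}\prod_{i>k}d_i\ge e^{-1}\prod_{i>k}d_i .
\]
By Theorem \ref{cheb}, $|T|\ge(r/4n)^k$ at some point of $\gamma$. Since $|Q|<1$ at that point,
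\[
e^{S_{j,k}}=r^k\prod_{i>k}d_i<e(4n)^k\le(16n)^k.\qedhere
\]
\end{proof}

The factor $n$ in (ii) is necessary, as the polynomials $z(z-d)^{n-1}$ show. We record two consequences of the theorem. Put
\[
L_j=\log|Q'(z_j)|=\sum_{i\geq2}\log d_i,\qquad\text{so that}\qquad S_{j,1}=L_j+\log d_2 .
\]

\begin{Lemma}\label{Mm}
If $M_j\ne m_j$ and $k=\min\{M_j,m_j\}$, then $|S_{j,k}|\le k\log(16n)$ and $|1/M_j-1/m_j|\le1/k$.
\end{Lemma}
\begin{proof}
We have $m_j\le k$ if and only if $d_{k+1}\ge r_j$, that is, if and only if $S_{j,k}\ge0$. If $M_j=k<m_j$, then $-k\log16\le S_{j,k}<0$ by (i). If $m_j=k<M_j$, then $0\le S_{j,k}\le k\log(16n)$ by (ii). The last assertion is clear.
\end{proof}

\begin{Lemma}\label{der}
Let $z_j$ be a simple root, and put $K_j=\log(16n)+\log^+d_n+\log^+(1/d_2)$. Then
\[
\Big|\frac1{M_j}-\one\{L_j\ge0\}\Big|\le\min\Big\{1,\frac{K_j}{|L_j|}\Big\}.
\]
\end{Lemma}
\begin{proof}
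The left side is at most $1$. Suppose $L_j\ge0$. If $M_j=1$, the left side vanishes. If $M_j>1$, then (ii) with $k=1$ gives $L_j\le\log(16n)-\log d_2\le K_j$, so the right side is $1$.

Now suppose $L_j<0$. We must show that $|L_j|\le M_jK_j$. If $M_j=n$, this follows from $L_j\ge(n-1)\log d_2$. If $M_j=k<n$, then (i) gives
\[
-k\log16\le S_{j,k}=L_j+\log d_{k+1}+\sum_{i=2}^k\log\frac{d_{k+1}}{d_i}\le L_j+k\Big(\log^+d_n+\log^+\frac1{d_2}\Big).\qedhere
\]
\end{proof}

In Sections 4 and 5, the symbols $M_j,m_j,S_{j,k},L_j,K_j$ refer to the root $X_j$ of $P_n$, and
\[
N_n=\#\{j\le n:L_j\ge0\}.
\]

\section{Proof of Theorem \ref{main}}

\begin{proof}[\textbf{Proof of part (a)}]
\textbf{(Upper limit)} The set $\{U<0\}$ is open. Let $F$ be a finite union of closed disks contained in it. By Lemma \ref{neg}, for large $n$ the roots in $F$ lie in a bounded number of components. So $\limsup C(\Lambda_n)/n\le1-\mu(F)$ almost surely. Let $F$ increase to $\{U<0\}$ along a sequence.

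\textbf{(Lower limit)} Fix $\varepsilon>0$ and let $E=\supp\mu\cap\{U>\varepsilon\}$. For $x\in E$ we have
\[
\int\log^+\frac1{|x-y|}\,d\mu(y)\le\log^+\diam(\supp\mu).
\]
By dominated convergence,
\[
I_\rho:=\int_E\int\log^+\frac\rho{|x-y|}\,d\mu(y)\,d\mu(x)\to0\qquad(\rho\downarrow0).
\]
Fix a rational $\rho\in(0,1)$ and put $H_j=\sum_{i\ne j}\log^+(\rho/|X_i-X_j|)$. Then $L_j=nU_{n,\rho}(X_j)-\log\rho-H_j$, and $\log d_2\ge\log\rho-H_j$. Hence
\[
S_{j,1}\ge nU_{n,\rho}(X_j)-2H_j .
\]
Since $U_\rho\ge U$, Lemma \ref{neg} shows that $U_{n,\rho}\ge3\varepsilon/4$ on $E$ for large $n$. So for large $n$, every $j$ with $X_j\in E$ and $H_j\le\varepsilon n/4$ has $S_{j,1}\ge\varepsilon n/4>\log(16n)$. By Theorem \ref{det}(ii), each such $j$ has $M_j=1$.

By Theorem \ref{hoef} and Markov's inequality, the number of $j$ with $X_j\in E$ and $H_j>\varepsilon n/4$ is almost surely at most $(4I_\rho/\varepsilon+o(1))n$. Thus $\liminf C(\Lambda_n)/n\ge\mu(E)-4I_\rho/\varepsilon$. Let $\rho\downarrow0$ and then $\varepsilon\downarrow0$.
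\end{proof}

\begin{proof}[\textbf{Proof of part (b)}]
We first show that
\begin{equation}\label{one}
1/M_1-\one\{L_1\ge0\}\to0\quad\text{in probability.}
\end{equation}
Condition on $X_1=x\in\supp\mu$. The strong law gives $L_1/n\to U(x)$, also when $U(x)=-\infty$. There are three cases.
\begin{itemize}
\item If $U(x)<0$, then a fixed disk about $x$ eventually lies in $\Lambda_n$, by Lemma \ref{neg}. So $M_1\to\infty$, and both terms in \eqref{one} tend to $0$.
\item If $U(x)>0$, the variables $\log|x-X_i|$ are integrable. Their maximum modulus over $2\le i\le n$ is $o(n)$, so $K_1/|L_1|\to0$.
\item If $x\in Z$, these variables are centered and, for almost every such $x$, square integrable. So $K_1=o(\sqrt n)$, while $L_1/\sqrt n\Rightarrow N(0,\sigma^2(x))$ with $\sigma(x)>0$. Again $K_1/|L_1|\to0$ in probability.
\end{itemize}
In the last two cases Lemma \ref{der} gives \eqref{one}. By \eqref{sum} and exchangeability, $\E|C(\Lambda_n)-N_n|=o(n)$.

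For a fixed integer $p\ge1$,
\[
\E(N_n/n)^p=\PP(L_1\ge0,\dots,L_p\ge0)+O(1/n).
\]
Condition on $X_a=x_a$ for $a\le p$. If some $U(x_a)<0$, the conditional probability tends to $0$. Otherwise the $x_a$ are not atoms, so they are almost surely distinct, and $L_a=\sum_{i>p}\log|x_a-X_i|+O(1)$. By the strong law and the multivariate central limit theorem, the conditional probability then tends to
\[
\PP\big(G(x_a)>0\text{ for all }a\text{ with }x_a\in Z\big).
\]
By dominated convergence and Fubini's theorem, $\E(N_n/n)^p\to\E\xi^p$. All the variables lie in $[0,1]$, so $C(\Lambda_n)/n\Rightarrow\xi$. The means converge, and $\E\xi=\mu(U>0)+\frac12\mu(Z)$.

If $\mu(Z)=0$, then $\xi$ is constant. Suppose $\mu(Z)>0$. For $x\in Z$ consider the unit vector $e_x=\log|x-\cdot|/\sigma(x)$ of the real Hilbert space $L^2(\mu)$. The Gaussian orthant formula gives
\[
\Var\xi=\frac1{2\pi}\int_Z\int_Z\arcsin\langle e_x,e_y\rangle\,d\mu(x)\,d\mu(y)=\sum_{k\text{ odd}}c_k\Big\|\int_Ze_x^{\otimes k}\,d\mu(x)\Big\|^2,
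\]
where all $c_k>0$. Let $Y$ have law $\mu(\cdot\,|\,Z)$. If $\Var\xi=0$, every bounded variable $\langle e_Y,\phi\rangle$, $\phi\in L^2(\mu)$, has vanishing odd moments. Then $e_Y$ and $-e_Y$ have the same law. This is impossible: by \eqref{unb}, the function $e_Y$ is essentially bounded above and $-e_Y$ is not.
\end{proof}

\begin{proof}[\textbf{Proof of part (c)}]
By Lemma \ref{Mm}, for every fixed integer $k_0$ and $n>k_0$,
\[
\E\Big|\frac1{M_1}-\frac1{m_1}\Big|\le\frac1{k_0}+\sum_{k<k_0}\PP\big(|S_{1,k}|\le k\log(16n)\big).
\]
So it suffices to show that each of these probabilities tends to $0$.

Condition on $X_1=x\in\supp\mu$. If $x$ is an atom, then $S_{1,k}=-\infty$ for large $n$. Otherwise, by \eqref{unb}, there is $\rho>0$ such that the law of $|x-X_2|$, given $|x-X_2|>\rho$, is defined and is not a point mass. Condition further on the set $I=\{2\le i\le n:|x-X_i|>\rho\}$ and on all $X_i$ with $i\notin I$.

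With probability tending to $1$, we have $|I|\ge cn$ for a constant $c>0$, and at least $k$ of the indices $2,\dots,n$ lie outside $I$. In that case $d_{k+1}\le\rho$, so $S_{1,k}$ equals a constant plus $\sum_{i\in I}\log|x-X_i|$. The summands are i.i.d., bounded and non-degenerate. By Theorem \ref{BE}, the sum falls in any given interval of length $O(\log n)$ with probability $o(1)$. Dominated convergence in $x$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of part (d)}]
We use a Cantor set built by iterating varying quadratic maps, of the kind studied in \cite{Go}. Put
\[
a_k=10\cdot\frac{2^k}{k^2},\qquad c_k=e^{2a_k},\qquad b_k=\sum_{i<k}a_i-a_k .
\]
Then $2\sqrt{c_{k+1}}\le c_k/2$ for all $k\geq1$. Also $\sum_{i<k}a_i=a_k(1+4/k+O(k^{-2}))$, so $b_k\asymp2^k/k^3$ for large $k$.

Given signs $\epsilon_1,\epsilon_2,\dots$, consider real sequences $(x_k)_{k\ge0}$ with
\[
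x_{k-1}=\epsilon_k\sqrt{c_k+x_k},\qquad|x_k|\le c_k/2\qquad(k\ge1).
\]
Such a sequence exists, by a nested interval argument. For two sequences $x$ and $y$, possibly with different signs,
\begin{equation}\label{rec}
x_k-y_k=(x_{k-1}-y_{k-1})(x_{k-1}+y_{k-1}).
\end{equation}
If the first $k$ signs agree, \eqref{rec} gives $|x_0-y_0|\le c_k\prod_{i\le k}c_i^{-1/2}=e^{-b_k}$. So the signs determine the sequence, and $x_0$ depends continuously on them. Let $\mu$ be the law of $x_0$ for independent fair signs.

Fix $x$ and let $y$ be random. Let $\tau$ be the first index at which the signs differ, so that $\PP(\tau=k)=2^{-k}$. Since $|x_{k-1}|\asymp|y_{k-1}|\asymp e^{a_k}$, formula \eqref{rec} gives
\[
Y:=\log|x_0-y_0|=-b_\tau+O(\tau).
\]
In particular $Y$ is integrable. Averaging \eqref{rec} over the signs of $y$, one at a time, gives $\E Y=2^{-k}\,\E\log|x_k-y_k|$. The same estimate for $Y$, started at level $k$, gives
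\[
\E\big|\log|x_k-y_k|\big|=O\Big(1+2^k\sum_{i>k}2^{-i}a_i\Big)=o(2^k).
\]
Hence $\E Y=0$, that is, $U=0$ on $\supp\mu$. It follows that, for large $k$,
\[
\E[Y;\tau\le k]=-\E[Y;\tau>k]\asymp k^{-2},\qquad \E[Y^2;\tau\le k]=O(2^k/k^6).
\]

Choose $k$ with $2^k\asymp n\sqrt{\log n}$, and condition on $X_1=x_0$. With probability $1-o(1)$, each of $X_2,\dots,X_n$ has $\tau\le k$. On this event $L_1$ equals the sum of the truncated variables. That sum has mean $\asymp n/k^2$ and variance $O(n2^k/k^6)=o(n^2/k^4)$. On the same event, $|\log d_2|=O(2^k/k^3)=o(n/k^2)$. Hence $S_{1,1}\ge cn/\log^2n$ with probability $1-o(1)$. By Theorem \ref{det}(ii), $\PP(M_1=1)\to1$, and \eqref{sum} gives the result.
\end{proof}

\section{Proofs of Theorems \ref{mean} and \ref{fluct}}

\begin{proof}[\textbf{Proof of Theorem \ref{mean}}]
By regularity, the probability that another root lies within $n^{-2/\alpha}$ of $X_1$ is $O(1/n)$. Off this event $K_1\le K$, for a deterministic $K=O(\log n)$. Note that $\mathcal E_n$ is bounded below, because $U$ is bounded on $\supp\mu$. By \eqref{sum} and Lemmas \ref{der} and \ref{small},
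\begin{equation}\label{CN}
\E|C(\Lambda_n)-N_n|\le n\,\E\min\{1,K/|L_1|\}+O(1)=O(\mathcal E_n).
\end{equation}
Since $\E N_n=n\,\PP(L_1\ge0)$, the first estimate of Lemma \ref{small} finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{fluct}}]
Put $t_n=n^{1-\theta/2}$. The hypothesis gives $\mu(|U|\le s)=O(s^\theta)$ for all $s>0$. A dyadic decomposition then shows that
\[
\mathcal E_n=O\big(n^{\max\{1-\theta,0\}/2}\log^3n\big)=o(t_n).
\]
By \eqref{CN}, we may replace the second coordinate by
\[
T_n=\frac1{t_n}\sum_{j=1}^nf_j,\qquad f_j=\one\{L_j\ge0\}-\one\{U(X_j)>0\}.
\]
Denote the first coordinate by $W_n$, and put $W=\mathcal W(\one_{U>0})$. We shall prove that
\begin{equation}\label{mixed}
\E[e^{i\tau W_n}T_n^p]\to\E[e^{i\tau W}\Xi^p]\qquad(\tau\in\mb R,\ p=0,1,2,\dots).
\end{equation}
This suffices. Indeed, the pairs $(W_n,T_n)$ are then tight, and by uniform integrability every limit point has the mixed moments on the right of \eqref{mixed}. Since $\theta<2$ and $\sigma$ is bounded, Jensen's inequality shows that $\Xi$ has all exponential moments. So these mixed moments determine the joint characteristic function. The case $p=0$ is the central limit theorem, so let $p\ge1$.

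\emph{Rescaling.} Let $\kappa_n$ be the image of $n^{\theta/2}\mu$ under $x\mapsto(x,\sqrt n\,U(x))$. Then $\kappa_n(|u|\le b)=O(b^\theta)$ for all $b>0$. By hypothesis, $\kappa_n$ converges vaguely on $\supp\mu\times\mb R$ to
\[
d\kappa(x,u)=\theta|u|^{\theta-1}\big(\one_{u>0}\,d\nu_+(x)+\one_{u<0}\,d\nu_-(x)\big)\,du .
\]
With $F(u,g)=\one\{u+g\ge0\}-\one\{u>0\}$, we have $\int F(u,G(x))\,d\kappa(x,u)=\Xi$.

\emph{Distinct indices.} The terms of $T_n^p$ with $p$ distinct indices contribute
\[
(1+o(1))\,n^{p\theta/2}\,\E[e^{i\tau W_n}f_1\cdots f_p]
\]
to the left side of \eqref{mixed}. Condition on $X_a=x_a$ for $a\le p$, and put $u_a=\sqrt n\,U(x_a)$. The tuples with $|x_a-x_b|<n^{-2p/\alpha}$ for some $a\ne b$ have probability $O(n^{-2p})$, so they may be ignored. For all other tuples,
\[
\frac{L_a}{\sqrt n}=u_a+G_n(x_a)+O\Big(\frac{\log n}{\sqrt n}\Big),\qquad
G_n(x):=\frac1{\sqrt n}\sum_{i=p+1}^n\big(\log|x-X_i|-U(x)\big).
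\]
Thus, for large $n$, $f_a\ne0$ forces $|G_n(x_a)|\ge|u_a|-1$. By Lemma \ref{reg} and the Marcinkiewicz--Zygmund inequality, $\E|G_n(x)|^{3p}$ is bounded uniformly. Applying Markov's inequality at the index with the largest $|u_a|$, we get
\begin{equation}\label{dom}
\E\big[|f_1\cdots f_p|\,\big|\,x_1,\dots,x_p\big]=O\Big(\prod_{a=1}^p(1+|u_a|)^{-3}\Big).
\end{equation}
The right side has bounded integrals and uniformly small tails with respect to $\kappa_n^{\otimes p}$, because $\theta<3$.

By the $L^2$ continuity in Lemma \ref{reg}, the vector $(W_n,G_n(x_1),\dots,G_n(x_p))$ obeys the central limit theorem also along convergent sequences of tuples. Each limit $G(x_a)$ has a density. So, uniformly for bounded $u_a$, the conditional expectation of $e^{i\tau W_n}f_1\cdots f_p$ equals $\Psi+o(1)$, where
\[
\Psi(x_1,u_1,\dots,x_p,u_p)=\E\Big[e^{i\tau W}\prod_{a=1}^pF(u_a,G(x_a))\Big].
\]
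The function $\Psi$ is bounded, and it is continuous off the $\kappa^{\otimes p}$-null set where some $u_a=0$. Together with \eqref{dom}, this shows that the contribution of distinct indices tends to
\[
\int\Psi\,d\kappa^{\otimes p}=\E[e^{i\tau W}\Xi^p].
\]

\emph{Repeated indices.} By \eqref{dom} with $q$ in place of $p$, we have $\E|f_1\cdots f_q|=O(n^{-q\theta/2})$. So the terms with exactly $q<p$ distinct indices contribute $O(t_n^{q-p})=o(1)$. This proves \eqref{mixed}. The statement about the mean follows from the case $\tau=0$, $p=1$, together with \eqref{CN}.
\end{proof}

\section{Proof of Theorem \ref{gin}}

\begin{proof}[\textbf{Proof of Theorem \ref{gin}}]
Write $P(z)=\det(z-A_n)=\sum_{k=0}^nc_kz^{n-k}$, with roots $\lambda_1,\dots,\lambda_n$. Let $n$ be large. Put $s_\pm=1\pm8(\log n)/n$ and $O(s)=\#\{j:|\lambda_j|^2>s\}$; below we write $\mathcal N(s)$ for this count.

\textbf{(Upper bound)} We use a standard second moment computation, as in \cite{BCG}. Up to sign, $c_k$ is the sum of the principal minors of order $k$. It is therefore a signed sum of $\binom nkk!$ orthogonal monomials, each of mean square $n^{-k}$. Hence, for $r>0$,
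\begin{equation}\label{L2}
\E\int_0^{2\pi}|P(re^{it})|^2\frac{dt}{2\pi}=\E\sum_k|c_k|^2r^{2(n-k)}=\frac{n!}{n^n}\sum_{l=0}^n\frac{(nr^2)^l}{l!}\le e\sqrt n\,e^{-n(1-r^2)}.
\end{equation}
By the Cauchy--Schwarz inequality, $\max_{|z|\le r}|P|^2\le(n+1)\sum_k|c_k|^2r^{2(n-k)}$. Take $r^2=s_-$ and apply Markov's inequality. With probability $1-O(n^{-6})$, the disk $\{|z|^2\le s_-\}$ lies in $\Lambda_n$, and so
\begin{equation}\label{up}
C(\Lambda_n)\le1+\mathcal N(s_-).
\end{equation}
Next take $r^2=1-\sqrt{(\log n)/n}$. Jensen's formula, Jensen's inequality and \eqref{L2} give
\[
\E\sum_j\log^+\frac{|\lambda_j|}r\le\frac12\log(e\sqrt n)+\frac n2\big(r^2-1-\log r^2\big)=O(\log n).
\]
Each root counted by $\mathcal N(s_-)$ contributes at least $c\sqrt{(\log n)/n}$ to the sum. So $\E\,\mathcal N(s_-)=O(\sqrt{n\log n})$, which proves the first assertion.

\textbf{(Lower bound)} Now let $A_n$ be a complex Ginibre matrix. We use the following facts from \cite{Gi}. The eigenvalues have joint density
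\[
\frac1{\mathcal Z_n}\prod_{i<j}|\lambda_i-\lambda_j|^2\prod_ie^{-n|\lambda_i|^2}.
\]
The integral of the same expression in $m$ variables, still with the weight $e^{-n|\lambda|^2}$, is $\mathcal Z_m=m!\prod_{k=0}^{m-1}\pi k!/n^{k+1}$. The eigenvalues form a determinantal process whose correlation functions satisfy $\rho_1\le n/\pi$ and $\rho_2(x,y)\le\rho_1(x)\rho_1(y)$.

The last two bounds show that two eigenvalues lie within $n^{-2}$ of each other with probability at most $n^{-2}$. Next, the factors of the Vandermonde product that involve $\lambda_1$ multiply to $|P'(\lambda_1)|^2$. Therefore
\begin{align*}
\E\,\#\{j:|\lambda_j|^2>s_+,\ |P'(\lambda_j)|\le16n^3\}
&\le(16n^3)^2\,\frac{n\mathcal Z_{n-1}}{\mathcal Z_n}\int_{|z|^2>s_+}e^{-n|z|^2}dA(z)\\
&=256\,n^6\,\frac{n^n}{n!}\,e^{-ns_+}\le256\,n^{-2}.
\end{align*}
So with probability $1-O(n^{-2})$, every root counted by $\mathcal N(s_+)$ has $S_{j,1}>\log(16n)$. By Theorem \ref{det}(ii), each of these roots is alone in its component. On this event $C(\Lambda_n)\ge\mathcal N(s_+)$.

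Since $\rho_1\le n/\pi$, we have $\E[\mathcal N(s_-)-\mathcal N(s_+)]\le16\log n$. Combining this with \eqref{up} and the trivial bound $C(\Lambda_n)\le n$, we obtain
\begin{equation}\label{CO}
\E|C(\Lambda_n)-\mathcal N(1)|=O(\log n).
\end{equation}

\textbf{(Eigenvalues outside the disk)} The rest is a standard computation. By Kostlan's theorem \cite{Ko}, the numbers $n|\lambda_j|^2$ are distributed, as a set, like independent Gamma variables with shape parameters $1,\dots,n$. So $\mathcal N(1)$ is a sum of independent indicators with means $p_k=\PP(\Pi<k)$, $1\le k\le n$, where $\Pi$ is Poisson with mean $n$. By Stirling's formula,
\[
\E\,\mathcal N(1)=\E(n-\Pi)_+=n\,\PP(\Pi=n)=\sqrt{n/2\pi}+o(1).
\]
If $\Pi'$ is an independent copy of $\Pi$, then $\sum_kp_k^2=\E(n-\max\{\Pi,\Pi'\})_+$. The central limit theorem and uniform integrability give
\[
\frac{\Var\mathcal N(1)}{\sqrt n}\to\int_0^\infty\Phi(-s)\big(1-\Phi(-s)\big)\,ds=\frac1{2\sqrt\pi}.
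\]
By Lindeberg's theorem, $\mathcal N(1)$ is asymptotically normal. Since $\log n=o(n^{1/4})$, the estimate \eqref{CO} transfers both the mean and the limit law to $C(\Lambda_n)$.
\end{proof}

\end{document}
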